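# Parikh's theorem for infinite alphabets: two registers, tree-depth and pathwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parikh images of one-register grammars are rational, and hence are Parikh images of register automata. Both conclusions are known to fail with three registers. We show that both already fail with two. We also extend the positive theorem to any number of registers, using the graph that joins two data values when a derivation stores them together. Bounded tree-depth of these graphs captures exactly the rational sets, and bounded pathwidth captures exactly the Parikh images of register automata.

## 1. Introduction

Hofman, Juzepczuk, Lasota and Pattathurajan [1] proved that one-register automata and binary one-register context-free grammars have rational Parikh images. Such grammars are therefore Parikh-equivalent to register automata. They conjectured the same for any number of registers. The best subsequent results are the following.

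- Lasota and Pattathurajan [2] proved rationality for hierarchical register automata.
- Danieli [3] proved rationality for one-register grammars of arbitrary branching degree, and obtained star-height bounds.
- Danieli [3] also refuted the conjectures. He gave a **three-register** automaton with a non-rational Parikh image, and a **three-register** grammar that is not Parikh-equivalent to any register automaton.

These results leave the two-register case undecided, and they give no positive theorem for grammars with several registers. This paper proves three new results.

1. Both conjectures fail with **two registers**, even without labels or constants (Theorem 1). This number is optimal.
2. For any number of registers, and for letters carrying any number of atoms, a tree-depth condition gives rationality and a pathwidth condition gives Parikh equivalence to an automaton (Theorem 2). This contains the rationality theorems of [1, 2, 3]. Both conditions are best possible among minor-closed conditions (Corollary 4).
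3. For automata over the alphabets of [1], only values that are stored together for a long time matter. This gives an exact criterion for rationality under all relabellings (Theorem 5).

Several ideas are borrowed. Cutting and pasting at compatible productions comes from [1]. So does padding with fresh atoms to make a vector extremal, which [1] adapts from Juzepczuk's thesis. Removing and reinserting pumps follows Parikh [6]. Lemma 8 is a variant of the Erdős–Rado sunflower argument [7], and our pathwidth lower bound is Parsons' three-branch argument [8]. The proofs do not rely on the main theorems of [1, 2, 3].

## 2. Definitions and results

### Data vectors

Let $\mathbb A$ be a countably infinite set of atoms. We use supports, equivariance and orbit-finiteness as in [1, 4]. Write $\mathrm{Perm}_{\bar a}$ for the group of permutations of $\mathbb A$ that fix the tuple $\bar a$. An orbit-finite set supported by $\bar a$ is a finite union of $\mathrm{Perm}_{\bar a}$-orbits.

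An *alphabet* consists of the letters $t(a_1,\dots,a_j)$, where $t$ ranges over finitely many names, each with an arity $j$. It is *monadic* if all arities are at most one. The alphabets $H\times\mathbb A$ of [1] are monadic.

A *vector* is a finite multiset of letters. Its size is $|v|$, and $\operatorname{dom}v$ is the set of letters occurring in it. The *rational* sets form the least class that contains the singletons and is closed under sum, star, and unions of finitely supported families with orbit-finite index sets.

### Grammars

A *grammar* has finitely many terminal and nonterminal names with arities, a start nonterminal of arity zero, and finitely many rules

$$A_0\to A_1\cdots A_m\quad[\Phi].$$

Each $A_i$ is a name applied to variables, and $A_0$ is a nonterminal. No variable is repeated within one nonterminal. The constraint $\Phi$ is a set of disequalities between distinct variables occurring in the $A_i$. A *valuation* of the rule maps its variables to atoms and satisfies $\Phi$.

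The grammar has *$k$ registers* if its nonterminals have arity at most $k$. It is an *automaton* if every body contains at most one nonterminal, placed last.

The usual models allow Boolean combinations of equalities. They can be put into this form without extra registers: split constraints into equality types, identify equal variables, and record repetitions in the nonterminal names. Conversely, our automata become ordinary register automata with guessing by adding registers, splitting long bodies, and eliminating empty moves [5].

Let $\Omega$ be the alphabet of all terminals and nonterminals applied to atoms. A *tree* is a finite, possibly unfinished derivation tree with labels in $\Omega$. An *inner node* carries a rule and a valuation $\nu$. Its label is $A_0\nu$, and its children have labels $A_1\nu,\dots,A_m\nu$, where $m=0$ is allowed. All other nodes are *leaves*. The *yield* is the multiset of leaf labels.

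Write $A\Rightarrow v$ if some tree has root label $A$ and yield $v$, and extend $\Rightarrow$ additively to vectors. Let $\operatorname{Par}(A)$ be the set of terminal vectors $v$ with $A\Rightarrow v$. For the start symbol of $G$, this set is the Parikh image $\operatorname{Par}(G)$.

A tree is *complete* if its root is the start symbol and its leaves are terminals. A *part* of a tree is obtained by taking a subtree and turning some of its nodes into leaves.

### Storage graphs

A *slot* is an argument position of a node. For each inner node and each variable of its rule, glue together the slots of that node and its children in which the variable occurs. The resulting classes are the *tokens*. All slots of a token hold the same atom, its *value*. Different tokens may have equal values.

A token is introduced at one place and passed downwards, occupying at most one slot of each nonterminal node. Consequently:

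- the slots of a token that lie in a part form a single token of that part;
- distinct variables at an inner node belong to distinct tokens, so giving all tokens pairwise distinct values always produces a valid tree.

The **storage graph** of a tree has the tokens as vertices. Two tokens are adjacent if they have slots at the same node. The storage graphs of a grammar are those of its complete trees.

We use two graph parameters.

- $\ell(\Gamma)$ is the largest number of vertices on a simple path in $\Gamma$. Bounded $\ell$ is equivalent to bounded tree-depth [10].
- $\mathrm w(\Gamma)$ is the least $d$ for which the vertices can be assigned closed real intervals so that adjacent vertices get intersecting intervals and no point lies in more than $d$ intervals. This is the pathwidth plus one.

Both parameters are monotone under subgraphs, and both vanish only on the empty graph.

### Results

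**Theorem 1.** Over the alphabet $\mathbb A$:

(a) There is a deterministic two-register automaton whose Parikh image is not rational.

(b) There is a binary two-register grammar that is not Parikh-equivalent to any register automaton.

In (a), the automaton is an ordinary one: it reads one letter per step and does not guess.

**Theorem 2.** Let $Y$ be an equivariant set of vectors.

(a) $Y$ is rational if and only if $Y=\operatorname{Par}(G)$ for some grammar $G$ whose storage graphs have bounded tree-depth.

(b) $Y$ is the Parikh image of an automaton if and only if $Y=\operatorname{Par}(G)$ for some grammar $G$ whose storage graphs have bounded pathwidth.

Call a grammar over a monadic alphabet *hierarchical* if the following holds in every rule. Whenever two nonterminals, the head included, share a variable, it has the same position in both, and they have the same variables in all earlier positions. Disequalities and branching degree are unrestricted.

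**Corollary 3.** Hierarchical grammars with any number of registers have rational Parikh images.

This class includes all one-register grammars over $H\times\mathbb A$ and all hierarchical register automata.

**Corollary 4.** Let $\mathcal C$ be a minor-closed class of graphs, and consider the grammars whose storage graphs lie in $\mathcal C$. They all have rational Parikh images if and only if $\mathcal C$ excludes some path. They are all Parikh-equivalent to automata if and only if $\mathcal C$ excludes some forest.

A complete tree of an automaton is a *run*. Number its nonterminal nodes by *times* $0,1,\dots$. A token is *stored* at the times at which it has a slot; these times form an interval. An *$N$-relay* is a sequence of $N$ distinct tokens in which every two consecutive tokens are stored together at $N$ or more times.

To *erase* a rule, delete its terminals, the variables occurring only in them, and the constraints on those variables. An automaton $\mathcal A'$ is a *relabelling* of $\mathcal A$ if some map of nonterminal names, preserving arities and the start symbol, sends every erased rule of $\mathcal A'$ to an erased rule of $\mathcal A$. Thus a relabelling may refine the finite control and change the letters, but it uses only the register operations of $\mathcal A$.

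**Theorem 5.** Let $\mathcal A$ be an automaton over a monadic alphabet.

(a) If, for some $N$, no run has an $N$-relay, then $\mathcal A$ and all its relabellings over monadic alphabets have rational Parikh images.

(b) Otherwise, some relabelling of $\mathcal A$ over $\mathbb A$ has a non-rational Parikh image.

## 3. Closure properties

Call a set *regular* if it equals $\operatorname{Par}(q(\bar a))$ for a nonterminal $q$ of an automaton. By the normalisation above, we may assume that the atoms of $\bar a$ are distinct.

For a letter $\sigma$, put $Y-\sigma=\{v:v+\sigma\in Y\}$. *Substituting* a family $(Z_\sigma)$ into $Y$ means replacing each occurrence of each letter $\sigma$, independently, by a vector of $Z_\sigma$.

**Lemma 6.** The rational sets and the regular sets both contain the singletons. Both classes are closed under sum, star, orbit-finite union, $Y\mapsto Y-\sigma$, and substitution of finitely supported families from the same class.

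*Proof.* For rational sets, use induction on their construction. Substitution commutes with the three operations. Subtraction commutes with unions and satisfies

$$(Y+Z)-\sigma=((Y-\sigma)+Z)\cup(Y+(Z-\sigma)),\qquad Y^*-\sigma=(Y-\sigma)+Y^*.$$

For regular sets, singletons are immediate. Let $Y=\operatorname{Par}(q(\bar b))$, and let $\bar a$ be any tuple of distinct atoms. Add the rule $q'(\bar a)\to q(\bar b)$, reading its atoms as variables that are required to be pairwise distinct. Then

$$\operatorname{Par}(q'(\bar a))=\bigcup_{\pi\in\mathrm{Perm}_{\bar a}}\pi Y. \tag{1}$$

In particular, $Y$ can be defined at any tuple that supports it. So finitely many sets can be defined at a common tuple, which gives finite unions. Every orbit-finite union is a finite union of sets of the form (1).

For sum and star, run the automata successively, keeping the common tuple in extra registers. For subtraction, keep the atoms of $\sigma$ in extra registers and suppress exactly one output of $\sigma$.

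For substitution, let $\bar c$ support $(Z_\sigma)$. Choose one letter $\sigma$ in each of the finitely many $\mathrm{Perm}_{\bar c}$-orbits. Choose an automaton defining $Z_\sigma$ at the tuple formed by $\bar c$ and the atoms of $\sigma$. By equivariance it serves the whole orbit. The automaton for $Y$ now keeps $\bar c$ in extra registers. Instead of producing a letter, it saves its configuration, runs the appropriate chosen automaton, and resumes. ∎

Thus rational sets are regular. By (1), an equivariant regular set is the Parikh image of an automaton.

**Lemma 7.** The "only if" implications of Theorem 2 hold.

*Proof.* For (b), assign to each token of a run the interval of rule applications in which it occurs. This bounds $\mathrm w$ by the largest number of variables in a rule.

For (a), we show by induction that every rational set equals some $\operatorname{Par}(q(\bar a))$, with $\ell$ bounded on the trees rooted at $q$. A singleton needs one rule. Unions and changes of supporting tuple use (1). Sum and star use, respectively,

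$$q(\bar x)\to q_1(\bar x)q_2(\bar x),\qquad q(\bar x)\to\varepsilon\mid q_1(\bar x)q(\bar x).$$

In each construction, delete the $j$ tokens of the root. Every remaining component lies in the storage graph of a tree rooted at a previously constructed nonterminal. A bound $d$ on $\ell$ therefore becomes at most $(j+1)d+j$. An equivariant set can finally be defined at the empty tuple. ∎

## 4. An iteration lemma

In this section and the next, fix a grammar. Let $K\ge1$ bound the number of variables in a rule, and let $r\ge1$ bound the length of a body. Let $\mathbf C$ be either the class of rational sets or the class of regular sets, over $\Omega$.

### 4.1 Flowers

An *$n$-flower* consists of a partial map $\kappa$ from the variables of a rule to atoms, called its *core*, and $n$ valuations, called its *petals*. The petals extend $\kappa$ and take pairwise distinct values at each variable outside its domain. Families of valuations are indexed, so they may contain repetitions.

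**Lemma 8.** For every $n\geq 1$ there is a number $c(n)$ with the following property. In any finite family of valuations of one rule, one can mark at most $c(n)$ members and form disjoint $n$-flowers from marked members, so that every unmarked member extends the core of one of these flowers.

*Proof.* Consider families whose members all extend a partial map $\kappa$ that is undefined at $j$ variables. We obtain a bound $c_j$ by induction on $j\le K$.

For $j=0$, form a flower from any $n$ members, or mark everything if there are fewer. Thus $c_0=n$.

For $j>0$, take a maximal subfamily whose members pairwise differ at each of the $j$ variables. If it has at least $n$ members, one flower with core $\kappa$ suffices. Otherwise, every member of the family agrees with one of these fewer than $n$ members at one of the $j$ variables. Partition the family accordingly into at most $nj$ families, each with one more fixed variable. Induction gives $c_j=njc_{j-1}$. ∎

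Two valuations $\nu,\nu'$ of a rule are *compatible* if $\nu(x)\ne\nu'(y)$ and $\nu'(x)\ne\nu(y)$ for every constraint $x\ne y$. Any map that takes each of its values from one of two compatible valuations is again a valuation. We need two facts.

**(F1)** *A valuation $\nu$ extending the core of a flower is compatible with all but at most $K^2$ petals.*

Indeed, fix an ordered pair $x,y$ constrained to differ. If the core is defined at $y$, every petal has the value $\nu(y)\ne\nu(x)$ there. Otherwise, at most one petal has the value $\nu(x)$ at $y$.

**(F2)** *Among any $M:=c(K^2+1)+1$ valuations of one rule, two are compatible.*

Indeed, Lemma 8 with $n=K^2+1$ leaves an unmarked member, and (F1) applies to it.

### 4.2 Tame classes

A class $\mathcal K$ of trees is *tame* if there is an equivariant family $(R_A)_{A\in\Omega}$ of sets in $\mathbf C$ such that

$$\{\text{yields of trees in }\mathcal K\text{ with root }A\}\ \subseteq\ R_A\ \subseteq\ \{v:A\Rightarrow v\}.$$

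We may assume $A\in R_A$. The trees with at most one inner node form a tame class. Subclasses and finite unions of tame classes are tame.

Let $\mathcal K\circ\mathcal L$ consist of the trees obtained by attaching trees of $\mathcal L$ at some leaves of a tree of $\mathcal K$. By substitution, this class is tame whenever $\mathcal K$ and $\mathcal L$ are.

For a finite multiset $\Pi$ of rule–valuation pairs, say that a tree *uses* $\Pi$ if these pairs occur at distinct inner nodes.

**Lemma 9.** Let $\mathcal K$ be tame and closed under parts. There is an equivariant family of sets $R_{A,\Pi}\in\mathbf C$ such that:

- $R_{A,\Pi}$ contains the yield of every tree in $\mathcal K$ that has root $A$ and uses $\Pi$;
- every vector in $R_{A,\Pi}$ is the yield of some tree that has root $A$ and uses $\Pi$.

*Proof.* Put $R_{A,\varnothing}=R_A$. For nonempty $\Pi$, put

$$R_{A,\Pi}=\bigcup\Big((R_{A,\Pi_0}-A_0\nu)+\sum_{j=1}^mR_{A_j\nu,\Pi_j}\Big).$$

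The union ranges over the finitely many decompositions $\Pi=\{(\rho,\nu)\}+\Pi_0+\dots+\Pi_m$, where $\rho$ is the rule $A_0\to A_1\cdots A_m$. Both properties follow by induction on $|\Pi|$, by cutting or gluing at a node carrying $(\rho,\nu)$. ∎

### 4.3 Pins, ports and blocks

An *$s$-pinned tree* is a tree in which some tokens are declared *pinned*, the pinned tokens having at most $s$ distinct values in total. Parts inherit pins. Tameness ignores pins.

The *type* of an inner node consists of its rule, its pinned variables, and their values. An $s$-pinned tree contains at most $g(s+1)^K$ types, where $g$ is the number of rules.

Given a type with rule $A_0\to A_1\cdots A_m$, join positions $i,j\in\{0,\dots,m\}$ if $A_i$ and $A_j$ share an unpinned variable. A connected component that does not contain $0$ is a *port*. A child is *free* if its position lies in a port. The root of a tree is never free.

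Cutting a pinned tree at all its free inner nodes divides it into *blocks*. Each such node becomes a leaf of the upper block and the root of the lower one. The *height* of a pinned tree is the largest number of free nodes on a downward path from its root.

**Lemma 10 (iteration).** Let $\mathcal B$ be a tame class of $s$-pinned trees. Suppose it is closed under parts and under valid changes of the values of unpinned tokens. Then the class $\mathcal B^\infty$ of $s$-pinned trees all of whose blocks lie in $\mathcal B$ is tame.

*Proof.* Put

$$n=rM+K^2,\qquad c=g(s+1)^Kc(n),\qquad h=c+(c+1)crM.$$

The trees in $\mathcal B^\infty$ of height at most $h$ form a class closed under parts. This class is contained in $\mathcal B\circ\dots\circ\mathcal B$, with $h+1$ factors, so it is tame. Let $R_A$ and $R_{A,\Pi}$ be the corresponding families.

**Step 1: the proposed sets.** From now on, each flower comes with a type. A valuation *matches* the flower if it is a valuation of that type's rule and extends both the pinned values and the core. Petals are required to match their flower.

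Fix a flower $F$ and a port $J$ of its type. For a matching valuation $\nu$, write

$$\mathrm{hd}(\nu)=A_0\nu,\qquad \mathrm{lo}(\nu)=\sum_{j\in J}A_j\nu,\qquad \mathrm{sd}(\nu)=\sum_{j\ge1,\ j\notin J}A_j\nu .$$

Let $\nu,\nu'$ be compatible and match $F$. Let $\nu[\nu']$ agree with $\nu'$ on the unpinned variables occurring at positions in $J$, and with $\nu$ elsewhere. It is a valuation matching $F$. Since $J$ is a port, it gives the production

$$\mathrm{hd}(\nu)\to\mathrm{sd}(\nu)+\mathrm{lo}(\nu'). \tag{2}$$

An *$(F,J)$-loop* is a pair $(\nu,w)$ such that $\nu$ matches $F$ and $w=w'+w''$, where

$$\mathrm{lo}(\nu)\Rightarrow\mathrm{hd}(\nu)+w',\qquad \mathrm{sd}(\nu)\Rightarrow w''.$$

For $\nu$ matching $F$, every vector $w$ in

$$\Lambda(F,J,\nu)=\Big(\Big(\sum_{j\in J}R_{A_j\nu}\Big)-A_0\nu\Big)+\sum_{j\ge1,\ j\notin J}R_{A_j\nu}$$

gives such a loop.

A *bouquet* $\mathcal F$ is a list of at most $c$ typed $n$-flowers. The bouquets form an equivariant orbit-finite set. Let $\Pi(\mathcal F)$ be the multiset of all petals of $\mathcal F$, paired with their rules. Define

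$$\widehat R_A=\bigcup_{\mathcal F}\left(R_{A,\Pi(\mathcal F)}+\Big(\bigcup_{F\in\mathcal F}\ \bigcup_J\ \bigcup_{\nu\text{ matching }F}\Lambda(F,J,\nu)\Big)^{*}\right).$$

By Lemma 6, this is an equivariant family in $\mathbf C$. We show that it witnesses the tameness of $\mathcal B^\infty$.

**Step 2: every vector in $\widehat R_A$ is derivable from $A$.** Such a vector is the yield of a tree using $\Pi(\mathcal F)$, plus the vectors of finitely many loops.

Let $(\nu,w)$ be an $(F,J)$-loop, and let $\nu'$ match $F$ and be compatible with $\nu$. Then (2) gives

$$\mathrm{lo}(\nu)\Rightarrow\mathrm{lo}(\nu')+w. \tag{3}$$

It follows that two $(F,J)$-loops $(\nu_1,w_1)$ and $(\nu_2,w_2)$ with compatible valuations merge into the $(F,J)$-loop $(\nu_2[\nu_1],w_1+w_2)$. By (F2), we can merge until fewer than $M$ loops remain for each pair $(F,J)$.

Each flower now has fewer than $rM$ loops. By (F1), each of them is compatible with at least $rM$ petals. We can therefore assign compatible petals to the loops greedily, using each petal at most once.

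If the loop $(\nu,w)$ is assigned the petal $\nu_0$, then (2) and (3) give

$$\mathrm{hd}(\nu_0)\Rightarrow\mathrm{sd}(\nu_0)+\mathrm{lo}(\nu)\Rightarrow\mathrm{sd}(\nu_0)+\mathrm{lo}(\nu_0)+w.$$

Replace the production at that petal's node by this derivation. This adds exactly $w$ to the yield. The replacements take place at distinct nodes, so all of them can be made.

**Step 3: $\widehat R_A$ contains the required yields.** Take $T\in\mathcal B^\infty$ with root $A$. Apply Lemma 8 separately to the inner nodes of each type. This marks at most $c$ nodes and gives a bouquet $\mathcal F$ whose petals sit at distinct marked nodes. Assign to each unmarked inner node a flower of its type that it matches.

Suppose $T$ has height at least $h$. Choose a subtree of height exactly $h$, and in it a downward path from its root with $h$ free nodes. Consider the $h$ steps $u\to x$ of this path that enter a free node.

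Let $\mu(u)$ count the marked nodes in the subtree at $u$. At most $c$ steps have $\mu(x)<\mu(u)$. In every other step, $u$ is unmarked. Classify those other steps by $\mu(u)$, the flower assigned to $u$, and the port containing the position of $x$. There are at most $(c+1)cr$ classes, so some class contains $M$ steps.

By (F2), two steps in this class have compatible valuations. Call them $u\to x$ and $u'\to x'$, with $u$ above $u'$. Let $\nu,\nu'$ be the valuations at $u,u'$, and let $F,J$ be their common flower and port.

Change the valuation at $u$ to $\nu[\nu']$. Replace the subtrees at the $J$-children of $u$ by the subtrees at the $J$-children of $u'$. By (2), the result is a tree. It has the following properties.

- Every surviving inner node keeps its type, and $u$ still matches $F$.
- Every marked node survives with its valuation. This is because $\mu(u)=\mu(x')$ and the subtree at $x'$ is retained.
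- Every block is an old block, up to the values of unpinned tokens at the $J$-children of $u$. So the tree remains in $\mathcal B^\infty$.
- The number of inner nodes has decreased.

The yield has lost a vector $w'+w''$. Here $w'$ comes from the old subtrees at the $J$-children of $u$, pruned at $u'$, and $w''$ comes from the subtrees at the children of $u'$ outside $J$. All these are parts of height at most $h$. Hence

$$w'+w''\in\Lambda(F,J,\nu'[\nu]).$$

Repeat this operation, with the same bouquet, until the height is less than $h$. The final tree uses $\Pi(\mathcal F)$, so its yield lies in $R_{A,\Pi(\mathcal F)}$. The original yield therefore lies in $\widehat R_A$. ∎

## 5. Proof of Theorem 2 and Corollary 3

Let $\lambda=\ell$ if $\mathbf C$ is the class of rational sets, and let $\lambda=\mathrm w$ if it is the class of regular sets.

In a pinned tree, consider the storage graph with the pinned tokens deleted. Call a component *active* if one of its tokens has a slot at an inner node. Let $\mathcal K(d,s)$ consist of the $s$-pinned trees whose active components all satisfy $\lambda\le d$. This class is closed under parts and under valid changes of unpinned values.

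**Proposition 11.** Every class $\mathcal K(d,s)$ is tame.

*Proof.* We use induction on $d$, for all $s$ simultaneously. Let $\mathcal B$ consist of the members of $\mathcal K(d,s)$ that have no free inner node. Then $\mathcal B$ has both closure properties, and $\mathcal K(d,s)\subseteq\mathcal B^\infty$. By Lemma 10, it suffices to show that $\mathcal B$ is tame.

Trees with at most one inner node form a tame class, so consider $T\in\mathcal B$ with at least two. No inner node of $T$ is free, so every inner node holds an unpinned token. This is impossible for $d=0$, which settles the base case.

Let $d\ge1$. For an inner node $u$, let $Z_u$ be the set of unpinned tokens at $u$ and at its non-free children. By the definition of ports, $Z_u$ is connected. It meets $Z_{u'}$ for every inner child $u'$ of $u$. The remaining unpinned tokens occur only at free leaves and form inactive components. Thus $C=\bigcup_uZ_u$ is the only active component.

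*Rational case.* Pin the tokens on a longest path of $C$. Any two longest paths of a connected graph intersect, so the resulting tree lies in $\mathcal K(d-1,s+d)$. This class is tame by induction.

*Regular case.* Let $\mathrm{Lin}$ be the class of trees in which every node has at most one inner child. It is tame: an automaton follows the inner nodes and outputs the labels of the leaves.

Take an interval representation of $C$ in which no point is covered more than $d$ times. Choose $u,u'$ so that $Z_u$ contains a token with the leftmost endpoint and $Z_{u'}$ contains a token with the rightmost endpoint. Let $Q$ consist of $u,u'$ and their ancestors.

The set $Z=\bigcup_{x\in Q}Z_x$ is connected, so its intervals cover the whole range of the representation. Hence $\mathrm w(C-Z)\le d-1$.

The part of $T$ whose inner nodes are those of $Q$ lies in $\mathrm{Lin}\circ\mathrm{Lin}$. Consider the subtree of $T$ at a leaf $y$ of this part. Every token of $Z$ that occurs in this subtree has a slot at $y$. Pinning the at most $K$ tokens at $y$ therefore puts the subtree in $\mathcal K(d-1,s+K)$. So $T$ lies in

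$$\mathrm{Lin}\circ\mathrm{Lin}\circ\mathcal K(d-1,s+K),$$

which is tame by induction. ∎

**Proof of Theorem 2.** Suppose all storage graphs of $G$ satisfy $\lambda\le d$. Then all complete trees lie in $\mathcal K(d,0)$. Take the set $R_A$ given by Proposition 11 for the start symbol, and substitute $\varnothing$ for every nonterminal. The result is exactly $\operatorname{Par}(G)$, so $\operatorname{Par}(G)\in\mathbf C$. Lemma 7 gives the converse implications. ∎

**Proof of Corollary 3.** In a hierarchical grammar, a token has the same position at all its nonterminal nodes. Call this position its level. The token is also accompanied, at all these nodes, by the same tokens of lower levels. Tokens that occur at no nonterminal node are isolated.

After the tokens of levels below $i$ are deleted, each component therefore contains at most one token of level $i$. With $k\ge1$ registers, induction gives $\ell\le2^k-1$, and Theorem 2(a) applies. ∎

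One-register grammars over monadic alphabets are trivially hierarchical. A hierarchical register automaton [2, 3] has distinct register values and transition constraints

$$\bigwedge_{j<i}x'_j=x_j\ \wedge\ \psi(x_1,\dots,x_i,y,x'_i),$$

where $y$ is the input atom. Splitting $\psi$ into equality types, and using new variables for the $x'_j$ with $j>i$, gives a hierarchical grammar.

Constants, as allowed in [3], can be carried in the first registers of every nonterminal. This preserves the hierarchical condition, and Proposition 11 applies to any root label.

## 6. Two registers

### 6.1 The examples

We work over the alphabet $\mathbb A$. Let $\mathcal A_2$ be the automaton

$$S\to x^6y^6P(x,y)\quad[x\ne y],$$

$$P(x,y)\to\varepsilon\ \mid\ xy^4z\,P(x,y)\ \mid\ z^6P(y,z)\ \ [z\ne x,\ z\ne y],$$

where the last constraint applies only to the last alternative. Its words have the form

$$a_0^6\;a_1^6(a_0a_1^4\mathbb A)^*\;a_2^6(a_1a_2^4\mathbb A)^*\cdots a_m^6(a_{m-1}a_m^4\mathbb A)^*. \tag{4}$$

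An ordinary deterministic automaton recognises this language with two registers. Between groups of six letters it holds $a_{i-1}$ and $a_i$. If the next letter is $a_{i-1}$, it checks a group in $a_{i-1}a_i^4\mathbb A$. If the next letter differs from both registers, it overwrites $a_{i-1}$ with that letter and checks five further copies.

Let $G_2$ be the following grammar, which has no constraints:

$$\begin{aligned}
S&\to x^6D(x),\\
D(x)&\to\varepsilon\mid y^6E_1(x,y)D(y)D(x)\mid y^6E_2(x,y)D(y)D(x),\\
E_1(x,y)&\to\varepsilon\mid xy^4z\,E_1(x,y),\\
E_2(x,y)&\to\varepsilon\mid x^2y^3z\,E_2(x,y).
\end{aligned}$$

Splitting the bodies makes it binary, and the intermediate nonterminals need to hold only $x$ and $y$. Put $X=\operatorname{Par}(G_2)$. Every word of the form (4) has its Parikh vector in $X$, whether or not the $a_i$ are distinct.

A *pattern* $U$ is a finite rooted tree, in the graph-theoretic sense, whose vertex set $V$ consists of atoms and whose edges have colour 1 or 2. For an edge $e$ from a parent $a$ to a child $b$, put

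$$g_e=a+4b\quad\text{for colour 1},\qquad g_e=2a+3b\quad\text{for colour 2}.$$

A *$U$-vector* is a vector

$$6\sum_{a\in V}a+\sum_en_eg_e+z_1+\dots+z_t,\qquad t=\sum_en_e,$$

where $n_e\in\mathbb N$ and the $z_i$ are distinct atoms outside $V$. In such a vector, $V$ is exactly the set of atoms occurring more than once. Every $U$-vector lies in $X$.

Put $\delta(v)=|v|-6|\operatorname{dom}v|$. Each nonempty rule of $G_2$ introduces one token and outputs six letters, including that token's value. Hence $\delta\ge0$ on $X$, with equality exactly when all tokens have distinct values. In that case the tokens introduced by the $S$- and $D$-rules form a pattern. Therefore, for $v\in X$,

$$\delta(v)\ge0,\quad\text{and}\quad\delta(v)=0\iff v\text{ is a }U\text{-vector for some pattern }U. \tag{5}$$

The vectors $g_e$ of a pattern are linearly independent, as one sees by removing leaves. They span a hyperplane $H_U\subseteq\mathbb R^V$. Call $U$ *rigid* if $H_{U'}\ne H_U$ for every other pattern $U'$ on $V$.

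### 6.2 A rigid pattern must be stored

**Lemma 12.** Let $U$ be rigid. Let $G$ be any grammar such that $\operatorname{Par}(G)\subseteq X$ and $\operatorname{Par}(G)$ contains all $U$-vectors. Then some storage graph of $G$ contains a copy of $U$ as a subgraph.

*Proof.* In this proof, "bounded" means bounded in terms of $G$ and $U$ only. We first note:

$(*)$ *If a complete tree of $G$ has yield $v$ with $\delta(v)=0$, then no atom is output by two different tokens.*

Otherwise, giving all tokens distinct values would preserve the size of the yield and enlarge its domain, contradicting (5).

**Choosing a vector.** For each of the finitely many patterns $U'\ne U$ on $V$, the space $H_{U'}\cap H_U$ is a proper subspace of $H_U$. We can therefore choose integers $n_e$, all arbitrarily large, such that

$$\xi=\sum_en_eg_e$$

lies in no $H_{U'}$ with $U'\ne U$. Let $v$ be a corresponding $U$-vector, and let $T$ be a complete tree of $G$ with yield $v$. Give fresh values to the tokens that reach no leaf. By $(*)$, all tokens of $T$ now have distinct values.

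**Passing to a finite alphabet.** The *profile* of an inner node labelled $q(a_1,\dots,a_j)$ records $q$ and, for each position $i$:

- the atom $a_i$, if $a_i\in V$;
- otherwise, the number of leaves labelled $a_i$ below the node, which is 0 or 1.

There are boundedly many profiles. Replace the inner labels of $T$ by their profiles, and replace leaf labels outside $V$ by a symbol $\star$. This gives a derivation tree $\bar T$ of an ordinary context-free grammar $\bar G$ over $V\cup\{\star\}$, whose productions are those occurring in $\bar T$. With each production we also record its rule in $G$ and those values of its variables that lie in $V$.

Every complete derivation of $\bar G$ lifts to a complete tree of $G$. Use the recorded rules and values, and give all remaining tokens distinct values outside $V$. Disequalities between two recorded values held in $T$, and all other disequalities hold by freshness.

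In the lifted tree, the $\star$-leaves have distinct values. To see this, consider a recorded production and a variable whose value is outside $V$. Add the numbers recorded at its body occurrences, counting 1 for each terminal occurrence. The sum is at most 1, and it equals the number recorded in the head if the variable occurs there. By induction from the leaves, each token with a value outside $V$ reaches at most one leaf.

**Pumping.** Repeatedly remove from $\bar T$ a context of bounded size between two nodes with equal profiles, until a tree of bounded size remains. This is the usual pumping argument for context-free grammars. It expresses the yield of $\bar T$ as

$$\bar v=b+\sum_ip_i,$$

where $b$ and each $p_i$ have bounded size. Each $p_i$ comes from a derivation $P_i\Rightarrow P_i+p_i$ of $\bar G$, where the profile $P_i$ occurs in $\bar T$.

Insert $m$ additional copies of the $i$th context into the original $\bar T$, and lift. The resulting vector $v_{i,m}\in X$ has $V$ as its set of repeated atoms. With $\eta(p)=|p|-6p(\star)$, it satisfies

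$$v_{i,m}|_V=v|_V+m\,p_i|_V,\qquad\delta(v_{i,m})=m\,\eta(p_i).$$

By (5), each $\eta(p_i)$ is a nonnegative integer. Their sum is $6|V|-\eta(b)$, which is bounded. So all but boundedly many indices $i$ have $\eta(p_i)=0$. Call these indices *neutral*.

**Neutral pumps follow the edges of $U$.** Let $i$ be neutral. By (5), for every $m$ the point $\xi+m\,p_i|_V$ lies in the cone generated by the edge vectors of some pattern on $V$. For $U'\ne U$, it lies in $H_{U'}$ for at most one $m$, because $\xi\notin H_{U'}$. For all large $m$ it therefore lies in the cone of $U$. This cone is closed, so dividing by $m$ and passing to the limit gives

$$p_i|_V=\sum_e\gamma_{i,e}g_e,\qquad\gamma_{i,e}\ge0.$$

Now

$$\sum_e\Big(n_e-\sum_{i\text{ neutral}}\gamma_{i,e}\Big)g_e=\Big(b+\sum_{i\text{ not neutral}}p_i\Big)\Big|_V-6\sum_{a\in V}a$$

has bounded norm. The $g_e$ are linearly independent, so the coefficients on the left are bounded. Take all $n_e$ larger than this bound. Then every edge $e$ has a neutral index $i$ with $\gamma_{i,e}>0$, and $p_i$ contains both endpoints of $e$.

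Suppose an endpoint $a$ of $e$ were not recorded in $P_i$. In the lifted tree for $v_{i,2}$, each of the two inserted copies would then output $a$ from a token introduced within that copy. This contradicts $(*)$.

Both endpoints therefore occur in $P_i$, and so they occur together at a node of $T$. The tokens of $T$ have distinct values, so this embeds $U$ in its storage graph. ∎

### 6.3 Rigid patterns

**Lemma 13.** Let $V\subseteq\mathbb N^2$ be finite and contain $(0,0)$. Suppose that, for every other $(i,j)\in V$, exactly one of $(i-1,j)$ and $(i,j-1)$ lies in $V$. Make that point the parent of $(i,j)$, with colour 1 or 2 respectively. After the points are identified with distinct atoms, this pattern $U$ is rigid.

*Proof.* The function

$$\phi(i,j)=(-1/4)^i(-2/3)^j$$

is injective on $\mathbb N^2$, by unique factorisation. Extend it to a linear functional on $\mathbb R^V$. It vanishes on $H_U$.

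Suppose $H_{U'}=H_U$. A colour-1 edge of $U'$ from $a$ to $b$ satisfies $\phi(b)=-\phi(a)/4$, so $b$ is the next point after $a$ in the first coordinate. Likewise, a colour-2 edge leads to the next point in the second coordinate. Thus every edge of $U'$ is an edge of $U$, with the same direction and colour, and $U'=U$. ∎

In particular, a path rooted at one end with all edges of colour 1 is rigid. Call such a pattern a *plain path*. Theorem 2(a) and Lemma 12 give the following.

**Corollary 14.** An equivariant subset of $X$ that contains the $U$-vectors of all plain paths $U$ is not rational.

**Proof of Theorem 1.** Part (a) follows by applying Corollary 14 to $\operatorname{Par}(\mathcal A_2)$.

For (b), consider the Sierpiński triangle

$$V_n=\{(i,j):0\le i,j<2^n,\ \text{the binary expansions of }i,j\text{ have no common }1\}.$$

It satisfies the hypothesis of Lemma 13. Indeed, for a nonzero point, consider the lowest bit that is set in either coordinate. Decrementing the coordinate that contains this bit keeps the two expansions disjoint. Decrementing the other coordinate either makes it negative or creates a common 1 at that bit. Let $U_n$ be the resulting rigid pattern.

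The pattern $U_{n+2}$ contains three disjoint copies of $U_n$, translated by

$$2^n(3,0),\qquad2^n(2,1),\qquad2^n(0,3).$$

The proper ancestors of their roots have coordinate sum less than $3\cdot2^n$, so they lie in none of the copies. Any two of the copies therefore lie in a connected subgraph disjoint from the third.

In any interval representation of $U_{n+2}$, each copy covers some point at least $\mathrm w(U_n)$ times. Take the copy whose point is the middle one of the three. The connected subgraph containing the other two copies also covers this point. Hence

$$\mathrm w(U_{n+2})\ge\mathrm w(U_n)+1.$$

By Lemma 12, every grammar with Parikh image $X$ has storage graphs of unbounded pathwidth. By Theorem 2(b), $X$ is not the Parikh image of an automaton. Since $X$ is equivariant, (1) shows that allowing constants does not help. ∎

**Proof of Corollary 4.** A minor-closed class that excludes a path has bounded $\ell$. A minor-closed class that excludes a forest has bounded pathwidth, by Robertson and Seymour [9]. Theorem 2 gives the two positive implications.

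Conversely, every storage graph of $\mathcal A_2$ is a path together with isolated vertices, and so is a minor of a path. Every storage graph of $G_2$ is a forest. Theorem 1 gives the two negative implications. ∎

## 7. Proof of Theorem 5

Let $\mathcal A$ have $k$ registers.

**Part (a).** Relabellings inherit the absence of $N$-relays, so it suffices to treat $\mathcal A$ itself.

Put $L=(k+1)N$. Let $\mathcal A^+$ have as its rules all compositions of between $1$ and $2L$ consecutive rules of $\mathcal A$. A variable that occurs in no symbol of a composition can be dropped together with its constraints, because it can always take a fresh value. The two automata have the same language.

Fix a run of $\mathcal A$. Call a token *long* if it is stored at more than $L$ times, and *short* otherwise. Call a time $i$ *good* if no long token is first stored during $(i-N,i]$. Two long tokens stored at a good time are stored together at $N$ or more times.

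Any $L$ consecutive times contain a good time. Indeed, all long tokens first stored in this window are still stored at its end, so there are at most $k$ of them. Divide the window into $k+1$ pieces of length $N$. In some piece no long token is first stored, and the last time of that piece is good.

Starting at time $0$, choose good times as *checkpoints*, with consecutive gaps in $[L,2L)$, until at most $2L$ rule applications remain. Composing the rules between checkpoints, and those after the last one, gives a run of $\mathcal A^+$ with the same yield. The alphabet is monadic, so two of its tokens are adjacent only if they are stored at a common checkpoint.

A short token is stored at no more than one checkpoint. On a simple path in the new storage graph, a maximal stretch of short tokens is therefore stored at a single checkpoint, together with its neighbours on the path. Such a stretch has at most $k$ tokens, unless the path is a single vertex.

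Successive long tokens on the path thus share a good checkpoint. There are fewer than $N$ of them, since otherwise they would contain an $N$-relay. The new storage graph therefore has $\ell\le(k+1)N=L$.

So every vector of $\operatorname{Par}(\mathcal A^+)$ is the yield of a complete tree in $\mathcal K(L,0)$. As in the proof of Theorem 2, Proposition 11 shows that $\operatorname{Par}(\mathcal A^+)=\operatorname{Par}(\mathcal A)$ is rational.

**Part (b).** Let $\mathcal A'$ follow the erased rules of $\mathcal A$, keeping two register pointers $\mathsf x,\mathsf y$ in its finite control. The pointers are initially undefined. A pointer follows its token, and becomes undefined when that token is no longer stored. Write $x,y$ for the values pointed to.

Before each register update, $\mathcal A'$ may perform one of the following actions.

- *Start*, exactly once in the run: point $\mathsf y$ at a register and output $y^6$.
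- *Advance*, if $\mathsf y$ is defined: set $\mathsf x:=\mathsf y$, point $\mathsf y$ at another register, and output the new $y^6$.
- *Repeat*, if both pointers are defined: output $xy^4z$ for an arbitrary atom $z$.

This is a relabelling of $\mathcal A$. All its words have the form (4), possibly with $m=0$, so $\operatorname{Par}(\mathcal A')\subseteq X$. By Corollary 14, it remains to produce every $U$-vector of a plain path with $m$ edges and multiplicities $n_1,\dots,n_m\le n$.

Divide the times of a run into consecutive segments of length $n+2$. To each token, assign the interval of indices of the segments throughout which it is stored. Regarded as real intervals, these cover no point more than $k$ times. If $N\ge2(n+2)$, consecutive tokens of an $N$-relay have intersecting intervals.

We claim that, for large $N$, there are distinct tokens $t_0,\dots,t_m$ and indices $b_1<\dots<b_m$ such that $b_i$ lies in the intervals of both $t_{i-1}$ and $t_i$. We prove this by induction on the covering bound $k$, the case $k=0$ being vacuous.

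The intervals of the sequence have a connected union. Choose a minimal subfamily that covers this union, and order it by left endpoints. Its left endpoints strictly increase, and consecutive members intersect. If it has more than $m$ members, take the first $m+1$ and let $b_i$ be the left endpoint for $t_i$.

Otherwise, delete the subfamily. This lowers the covering bound by one and leaves a consecutive subsequence of length at least $(N-m)/(m+1)$. The induction hypothesis applies to that subsequence, which proves the claim.

Now give all tokens of the run distinct values. In segment $b_1$, start at $t_0$, advance to $t_1$, and repeat $n_1$ times. In each later segment $b_i$, advance to $t_i$ and repeat $n_i$ times. The pointer to $t_{i-1}$ survives from segment $b_{i-1}$ to segment $b_i$, because storage times form an interval. Use a fresh atom $z$ in every repetition.

This produces the required $U$-vector up to a permutation of atoms. The case $m=0$ needs only a start action. Since $\operatorname{Par}(\mathcal A')$ is equivariant, Corollary 14 shows that it is not rational. ∎
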